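\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cg}{\widehat{\mathfrak{g}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\bch}{bch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A surgery formula for homology cobordisms]{A skein-theoretic surgery formula for the action of every rational homology cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

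\begin{abstract}
Tsuji computed the action of a homology cylinder on the completed group ring of a surface from a boundary link or a Torelli gluing. We remove both hypotheses. For every framed link, his expression for the action is in each degree a rational function of the surgery parameters. Its value is the action of the surgered manifold whenever that manifold is a rational homology cobordism. We give a sharp criterion for convergence, write the terms as sums over spanning trees, and lift the formula to the full HOMFLY-PT skein algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and the main result}

\subsection{Background}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. By a theorem of Stallings \cite{St}, a rational homology cobordism $M$ of $\Sigma$ defines an automorphism $\Phi(M)$ of the completed group ring of $\pi_1(\Sigma)$. For integral homology cobordisms, this action contains the Johnson homomorphisms of Garoufalidis and Levine \cite{GL}.

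Kawazumi and Kuno \cite{KK1,KK2} and Massuyeau and Turaev \cite{MT} found the logarithm of a Dehn twist in the completed Goldman Lie algebra. Kuno and Massuyeau \cite{KM} showed that the same expression gives the two lowest orders of $\Phi$ for $\pm1$-surgery on a null-homologous knot. Tsuji \cite{Ts} then obtained two exact formulas for the logarithm $\widetilde\zeta(M)$ of the action of a homology cylinder, which he calls the total Johnson homomorphism. The first \cite[Theorem 1.4]{Ts} needs a gluing map which is a product of separating twists and bounding pair maps. The second \cite[Theorem 5.5]{Ts} needs a boundary link with coefficients $\pm1$. These hypotheses make his series converge.

In this paper we treat all framed links, all rational coefficients and all gluing maps. The only condition left is that $M$ be a rational homology cobordism, which is what defines $\Phi(M)$. The series may now diverge, and we sum it as a rational function. The exponential cable and the map $v$ used below are Tsuji's, but our proofs do not use his two theorems.

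For homology cylinders over a surface with one boundary component, the action can also be obtained from the tree part of the LMO functor \cite{CHM,Ma}, after choosing an associator. The inverse linking matrix, which appears below, is familiar from that theory; see also \cite{BL}. Our formulas use neither an associator nor an expansion. For the full HOMFLY-PT skein algebra, Tsuji proved a Dehn twist formula \cite{Ts2}. Karuo and Tsuji \cite{KT} have recently determined its graded algebra, and they announce an invariant of homology cylinders with values in the skein algebra. We compute the action of all rational homology cobordisms on that algebra, but we do not construct their invariant.

\subsection{The Goldman Lie algebra}

Put $H=H_1(\Sigma;\Q)$. A \emph{path} is a homotopy class of paths with both ends on $\partial\Sigma$. The spaces $\Q\pi_1(\Sigma,*_1,*_2)$ spanned by paths are filtered by the powers of the augmentation ideal. The Goldman Lie algebra $\g=\g(\Sigma)$ is spanned by the free loops, and it inherits a filtration through the projection $\abs{\cdot}:\Q\pi_1(\Sigma)\to\g$. We write $F^N$ for all these filtrations and use a hat for the completions. The action of $\g$ on paths is denoted by $\sigma$. We put
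\[
\Lambda(z)=\tfrac12(\log z)^2\in\Q[[z-1]].
\]

\subsection{Homology cobordisms and framed links}

Let $M$ be a compact connected oriented $3$-manifold whose boundary is identified with $\partial(\Sigma\times I)$. It is a \emph{rational homology cobordism} if the bottom and top inclusions $\alpha_0,\alpha_1:\Sigma\to M$ are isomorphisms on rational homology. They are then isomorphisms on the completed spaces of paths, and $\Phi(M)=\alpha_1^{-1}\alpha_0$. Here base points are identified along the segments $\{*\}\times I$. For a homology cylinder, $\widetilde\zeta(M)\in F^3\cg$ is the element with $\Phi(M)=\exp\sigma(\widetilde\zeta(M))$.

Let $L=L_1\cup\dots\cup L_n$ be an oriented framed link in $\Sigma\times I$, with positive meridians $\mu_i$ and framing longitudes $\lambda_i$. For $r\in\Q^n$, let $M(L,r)$ be the result of surgery with coefficients $-1/r_i$ relative to the framing. Thus, if $r_i=p_i/q_i$ in lowest terms, we kill $\mu_i^{q_i}\lambda_i^{-p_i}$. Every slope has this form for a suitable framing. By the Lickorish--Wallace theorem, every rational homology cobordism is some $M(L,r)$, even with all $r_i=1$.

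Draw $L$ on $\Sigma$ with the blackboard framing. Let $b_{ij}$ be the sum of the signs of the crossings where $L_i$ passes under $L_j$, and put $B=(b_{ij})$. Then
\begin{equation}\label{eq:J}
J:=B^{\mathsf T}-B=(L_i\cdot L_j)_{i,j}
\end{equation}
is the matrix of intersection numbers. Let $t=(t_1,\dots,t_n)$ be variables. We regard $t$ and $r$ also as diagonal matrices, and set
\[
\Delta(t)=\det(1-tB),\qquad G(t)=(1-tB)^{-1}t,\qquad \R=\Q[t,\Delta^{-1}]\subset\Q[[t]].
\]
For a filtered space $V$, a series in $\widehat V[[t]]$ is \emph{rational} if its image in $(V/F^N)[[t]]$ lies in $(V/F^N)\otimes\R$ for every $N$. It then has a value in $\widehat V$ at every $r$ with $\Delta(r)\ne0$.

Let $\A'$ be the bracket-quantization skein algebra over $\Q[h]$, recalled in \S\ref{sec:skein}. We regard a Laurent polynomial $f(z)$ as a skein element of the annulus, $z^p$ being a knot which winds $p$ times. Let $e_{L*}$ insert $n$ skein elements of the annulus along $L$. Put
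\[
Z_{L,f}=e_{L*}\Big(\bigotimes_{i=1}^n\exp\frac{t_if}{h}\Big)\in\A'(\Sigma)[h^{-1}][[t]],
\qquad \zeta_{L,f}=h\log Z_{L,f}.
\]
We will see that $\zeta_{L,f}\in\g[[t]]$, and that it has a limit in $F^2\cg[[t]]$ as $f$ tends to $\Lambda$ in $\Q[[z-1]]$.

\begin{df}
We put $\zeta_L(t)=\lim_{f\to\Lambda}\zeta_{L,f}$ and $\Phi_L(t)=\exp\sigma(\zeta_L(t))$.
\end{df}

This is the expression of \cite[Theorem 5.5]{Ts}, with the signs replaced by variables.

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $L$ be any oriented framed link in $\Sigma\times I$.
\begin{enumerate}
\item For every path $\gamma$ and $N\geq1$, the series $\Phi_L(t)(\gamma)$ is, modulo $F^{N+1}$, a polynomial of degree at most $2N-1$ in the entries of $G(t)$. In particular, it is rational.
\item For $r\in\Q^n$, the manifold $M(L,r)$ is a rational homology cobordism if and only if $\Delta(r)\neq0$. In that case
\[
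\Phi(M(L,r))=\Phi_L(r).
\]
\end{enumerate}
\end{thm}

The next theorem says when the exponent itself can be evaluated, and when its series converges.

\begin{thm}\label{thm:log}
\begin{enumerate}
\item If $B$ is symmetric, for example if all $L_i$ are null-homologous, then $\zeta_L(t)$ is rational, and
\[
\Phi(M(L,r))=\exp\sigma(\zeta_L(r))\quad\text{whenever }\Delta(r)\ne0.
\]
If $B$ is not symmetric, then for $r$ outside a hypersurface $\Phi(M(L,r))$ is not unipotent on $H$.
\item Fix $r$ and write $\zeta_L(sr)=\sum_{k\ge1}s^k\zeta_k$. Suppose that
\begin{equation}\label{eq:nil}
r(aB+a'B^{\mathsf T})\text{ is nilpotent for all }a,a'\in\Q.
\end{equation}
Then $\Delta(r)=1$, the sum $\sum_k\zeta_k$ converges in $\cg$, and $\Phi(M(L,r))=\exp\sigma(\sum_k\zeta_k)$. Conversely, if the classes $[L_i]\in H$ are linearly independent, convergence implies \eqref{eq:nil}.
\end{enumerate}
When $M(L,r)$ is a homology cylinder, the exponents in these formulas equal $\widetilde\zeta(M(L,r))$.
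\end{thm}

Condition \eqref{eq:nil} holds for Tsuji's boundary links (Remark \ref{rem:boundary}). It also holds, for every $r$, for algebraically split $0$-framed links with null-homologous components. For an arbitrary link presenting a homology cylinder, Lemma \ref{lem:inv} recovers $\widetilde\zeta$ explicitly from $\log\Phi_L(r)$.

We turn to gluing maps, in the setting of \cite{Ts}. Let $e':\Sigma_{\rm st}\hookrightarrow\Sigma$ be the complement of one or more open disks, and let
\[
\widetilde\Sigma=\partial(\Sigma_{\rm st}\times I)\setminus(\partial\Sigma\times(0,1)).
\]
Let $\iota_1:\Sigma_{\rm st}\to\widetilde\Sigma$ be the top inclusion and $\kappa:\widetilde\Sigma\to\Sigma_{\rm st}$ the projection. Embed $\Sigma_{\rm st}\times I$ in $\Sigma\times I$ as $\Sigma_{\rm st}\times[\frac13,\frac23]$. For a mapping class $\xi$ of $\widetilde\Sigma$, cut along $\widetilde\Sigma$ and attach each inner point $p$ to the outer point $\xi(p)$. Call the result $M_\xi$. For $x\in\cg(\widetilde\Sigma)[[t]]$ without constant term, let $v(x)\in\cg(\Sigma_{\rm st})[[t]]$ be the solution without constant term of
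\[
\kappa_*\bch(-\iota_{1*}v,\,x)=0,
\]
where $\bch$ is the Baker--Campbell--Hausdorff series. Since $\kappa\iota_1=\id$, this equation is solved uniquely, order by order in $t$.

\begin{thm}\label{thm:heeg}
Let $\xi=\tau_{c_1}^{r_1}\cdots\tau_{c_n}^{r_n}$ be any mapping class of $\widetilde\Sigma$, where $\tau_c$ is the right-handed Dehn twist along $c$. Put
\[
x(t)=\bch\big(t_1\abs{\Lambda(c_1)},\dots,t_n\abs{\Lambda(c_n)}\big).
\]
Then $\exp\sigma(e'_*v(x(t)))$ is a rational function of $t$ modulo each $F^N$. If $M_\xi$ is a rational homology cobordism, this function is regular at $t=r$ and its value is $\Phi(M_\xi)$.
\end{thm}

The series $\zeta_L$ has a closed form. A \emph{spanning tree} of an oriented link diagram $D$ with $k$ components is a set $T$ of $k-1$ crossings which connects all the components. Let $\epsilon(T)$ be the product of their signs, and let $\abs{D_T}$ be the single free loop obtained by smoothing them. Let $\Omega_T(m)$ count the maps $c$ from the set of components to $\{0,\dots,m-1\}$ such that $c(u)\ge c(w)$ whenever $u$ passes over $w$ at a crossing of $T$. This is a polynomial in $m$. Put
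\[
\omega(T)=\Omega_T'(0),\qquad E(D)=\sum_T\epsilon(T)\,\omega(T)\,\abs{D_T}\in\g.
\]
For $k\in\Z_{\ge0}^n$, let $D^k_f$ be the linear combination of diagrams obtained by taking $k_i$ parallel copies of $L_i$ and inserting $f$ along each copy.

\begin{thm}\label{thm:tree}
If $N\geq 1$ and $f\equiv\Lambda\bmod(z-1)^{N+1}$, then
\[
\zeta_L(t)\equiv\sum_{k\ne0}\frac{t_1^{k_1}\cdots t_n^{k_n}}{k_1!\cdots k_n!}\,E(D^k_f)\mod F^{N+1}.
\]
\end{thm}

Finally, Theorem \ref{thm:quantum} lifts the surgery formula to the full HOMFLY-PT skein algebra for $r\in\Z^n$. It shows that both inclusions $\Sigma\to M$ induce isomorphisms of completed skein modules, for every rational homology cobordism $M$. The resulting automorphism is again the value of conjugation by a cable of $L$.

\subsection{An application}

In \S\ref{sec:app} we extend the formula of Kuno and Massuyeau for the leading Johnson homomorphism \cite[Theorem B]{KM} from $\pm1$-surgery on a knot to rational surgery on a link with arbitrary linking numbers.

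\section{Review of the Goldman Lie algebra}

Paths are composed from left to right. For a free loop $\delta$ and a path $\gamma$ in general position,
\[
\sigma(\delta)(\gamma)=\sum_{p\in\delta\cap\gamma}\epsilon(p,\delta,\gamma)\,\gamma_{*p}\,\delta_p\,\gamma_{p*},
\]
where $\epsilon$ is the local intersection number. For a loop $\gamma$, the Goldman bracket \cite{Go} is $[\delta,\abs\gamma]=\abs{\sigma(\delta)(\gamma)}$. The map $\sigma$ is a Lie action by derivations, and
\[
[F^p,F^q]\subset F^{p+q-2},\qquad \sigma(F^p)(F^q)\subset F^{p+q-2}.
\]
See \cite{KK1,KK2,MT}. We need an explicit form of the known injectivity of $\sigma$.

Present $\Sigma$ as a disk with bands, and let $\gamma_\nu$ be the corresponding free generators of $\pi_1(\Sigma)$. Then $\cg$ is the space of series of cyclic words in $X_\nu=\gamma_\nu-1$. Let $\delta_\nu$ be the arc across which $\gamma_\nu$ enters its band, oriented so that $\gamma_\nu\cdot\delta_\nu=1$. We identify all base points through the disk.

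\begin{lemm}\label{lem:inv}
Let $x=\sum_{d\ge1}x_d\in F^1\cg$, where $x_d$ has degree $d$ in the $X_\nu$. Then
\[
\sum_{d\geq 1}d\,x_d=\sum_\nu\abs{(1-\gamma_\nu^{-1})\,\sigma(x)(\delta_\nu)}.
\]
In particular, $x\bmod F^{N+1}$ is a fixed linear function of the elements $\sigma(x)(\delta_\nu)\bmod F^N$.
\end{lemm}

\begin{proof}
Let $w$ be a word in the $\gamma_\nu^{\pm1}$. An occurrence $w=p\gamma_\nu q$ contributes $\gamma_\nu qp$ to $\sigma(\abs w)(\delta_\nu)$, and an occurrence $w=p\gamma_\nu^{-1}q$ contributes $-qp\gamma_\nu^{-1}$. Hence $\sigma(x)(\delta_\nu)=\gamma_\nu D_\nu x$, where $D_\nu$ is the cyclic derivative with respect to $X_\nu$. The claim is now Euler's identity $\sum_\nu\abs{X_\nu D_\nu x_d}=d\,x_d$.
\end{proof}

\section{The bracket-quantization HOMFLY-PT skein algebra}\label{sec:skein}

For an oriented $3$-manifold $Y$, the module $\A'(Y)$ is spanned over $\Q[h]$ by the isotopy classes of oriented links, including the empty one. The relations are $K_+-K_-=hK_0$ at a crossing of two different components, and $K_+=K_-$ at a self-crossing. So the class of a knot depends only on its free homotopy class. In $\A'(\Sigma)=\A'(\Sigma\times I)$, the product $xy$ places $x$ above $y$.

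\begin{thm}[{Turaev \cite[Theorem 3.3]{Tu}; see also \cite{HP}}]\label{thm:turaev}
Sending a free loop to a knot which represents it identifies $\A'(\Sigma)$ with the quotient of the tensor algebra of $\g[h]$ by the relations $xy-yx=h[x,y]$, $x,y\in\g$.
\end{thm}

By the Poincar\'e--Birkhoff--Witt theorem, $\A'(\Sigma)$ is the direct sum of the symmetrized powers of $\g[h]$. Let $\pr:\A'(\Sigma)\to\g[h]$ be the projection onto the first power.

\begin{lemm}\label{lem:prim}
We have $\zeta_{L,f}\in\g[[t]]$ and $\zeta_{L,f}=h\pr(Z_{L,f})$.
\end{lemm}

\begin{proof}
Sending a link to the sum of all its splittings into two sublinks respects the relations. It defines a coproduct which commutes with embeddings. Knots are primitive, so on $\A'(\Sigma)$ this is the coproduct of the enveloping algebra. Each $\exp(t_if/h)$ is group-like, and hence so is $Z_{L,f}$. Its logarithm is primitive, that is, it lies in $\g[h^{\pm1}][[t]]$.

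Give degree $1$ to $h$ and to each component of a link. The relations are homogeneous and $Z_{L,f}$ has degree $0$. So $\log Z_{L,f}\in h^{-1}\g[[t]]$. Finally, $\pr$ kills all terms of $\exp(\zeta_{L,f}/h)$ except the linear one.
\end{proof}

The numbers $\omega(T)$ and the contraction rule \eqref{eq:contr} below are known from the Magnus expansion \cite{Mu,KKKL}. The order polynomial proof of that rule appears in \cite{Geo}.

\begin{prop}\label{prop:tree}
For a diagram $D$ with $k\ge1$ components, $\pr(D)=h^{k-1}E(D)$.
\end{prop}

\begin{proof}
The case $k=1$ is clear. Let $k\ge2$ and use induction. If $T$ and $T'$ differ by reversing the over-under relation at an edge $p$, then $\Omega_T+\Omega_{T'}=\Omega_{T\setminus p}+\Omega_{T/p}$. Here $T\setminus p$ and $T/p$ are the deletion and the contraction. The polynomial $\Omega_{T\setminus p}$ is a product of two polynomials vanishing at $0$. Hence
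\begin{equation}\label{eq:contr}
\omega(T)+\omega(T')=\omega(T/p).
\end{equation}
At a crossing $p$ of different components, the spanning trees of $D_\pm$ containing $p$ correspond to the spanning trees of $D_0$. Thus $E(D_+)-E(D_-)=E(D_0)$. By induction, $\pr(D)-h^{k-1}E(D)$ is unchanged by all crossing changes.

For generic $y\in[0,1]^k$, let $D_y$ have the projection of $D$, with the component $u$ placed near height $y_u$. The average of the $D_y$ is a symmetrized product, so $\pr$ kills it. It remains to show that $E$ kills it too. Fix a spanning tree $T$ of $D$, and write its edges as $(u,w)$ with $u$ over $w$ in $D$. Its coefficient in the average is $\epsilon(T)$ times the coefficient of $m$ in
\[
\int_{[0,1]^k}\ \sum_{c\in\{0,\dots,m-1\}^k}\ \prod_{(u,w)\in T}\big(\mathbf 1[c_u+y_u>c_w+y_w]-\mathbf 1[y_u<y_w]\big)\,dy .
\]
Indeed, the factor is $\mathbf 1[c_u\ge c_w]$ if $y_u>y_w$, and it is $-\mathbf 1[c_u\le c_w]$ otherwise.

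Expand the product. The term which uses only the first summands is the volume of the intersection of a cone with $[0,m]^k$, hence a multiple of $m^k$. In every other term, the conditions on $c$ are indexed by a disconnected forest. For fixed $y$, the sum over $c$ is then a product of at least two polynomials vanishing at $m=0$. So the coefficient of $m$ is zero.
\end{proof}

We next describe how a strand passes through the cable. Choose disjoint thickened annuli $C_i\times I$ along the framed knots $L_i$, and place the cables in thinner ones inside them. Let $X\subset\Sigma\times I$ be the exterior of the thinner ones. For $w\in\A'(X)$, let
\[
\br w\in\A'(\Sigma)[h^{-1}][[t]]
\]
be the union of $w$ with the cable defining $Z=Z_{L,f}$. Then $\br{\alpha_1y}=yZ$ and $\br{\alpha_0y}=Zy$ for $y\in\A'(\Sigma)$.

Let $\eta$ be a radial arc of $C_i$ with $L_i\cdot\eta=1$. Let $z^p\eta$ be the embedded arc with the same ends which spirals $p$ times in the direction of $L_i$. Suppose that $T$ is a tangle in $X$ outside $C_i\times I$ which becomes a link when $\eta$ is added. For a Laurent polynomial $u$, let $T^+[u]$ and $T^-[u]$ be its closures by $u\eta$, placed above and below the cable respectively. Put
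\[
\theta_i(z)=\exp(t_izf'(z))\in\Q[z^{\pm1}][[t]].
\]

\begin{lemm}\label{lem:pass}
We have $\br{T^-[1]}=\br{T^+[\theta_i]}$. In particular, $\br{\abs{g\mu_i}}=\br{\abs{g\,\theta_i(\lambda_i)}}$ for all $g\in\pi_1(X)$, where $\mu_i$ and $\lambda_i$ are based by the same path.
\end{lemm}

\begin{proof}
Stack the copies of $f$ in $C_i\times I$, and move an arc $u\eta$ upward through one of them. All crossings involved are between different components, and $\sigma(z^p)(u\eta)=pz^pu\eta$. Therefore, with a dot denoting stacking,
\begin{equation}\label{eq:comm}
f\cdot(u\eta)-(u\eta)\cdot f=h\,(zf'u)\eta .
\end{equation}
Iterating gives $e^{t_if/h}\cdot\eta=(\theta_i\eta)\cdot e^{t_if/h}$, which is the first claim. The lower arc followed by the reversed upper arc is $\mu_i$. So for each $g$ there is an arc $T$ such that $T^-[1]$ represents $g\mu_i$ and $T^+[z^p]$ represents $g\lambda_i^p$. This gives the second claim.
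\end{proof}

\section{Homology cobordisms}\label{sec:cob}

Fix $*\in\partial\Sigma$, and put $\pi=\pi_1(\Sigma,*)$ and $\pi_X=\pi_1(X,*)$. For a path $\gamma$ starting at $*$, put
\[
g_\gamma=\alpha_0(\gamma)\alpha_1(\gamma)^{-1}\in\pi_X.
\]
By excision, $H_1(X,\Sigma\times1)\cong H_2(\Sigma\times I,X)$ is free on the meridians. Hence $H_1(X;\Q)=\alpha_1H\oplus\bigoplus_i\Q\mu_i$. Lifting a curve to the top and counting its passages through $L$, we obtain
\begin{equation}\label{eq:hom}
[\lambda_i]=\alpha_1[L_i]+\sum_jb_{ij}[\mu_j],\qquad [g_\gamma]=\sum_i(L_i\cdot\gamma)[\mu_i].
\end{equation}

\begin{lemm}\label{lem:det}
$M=M(L,r)$ is a rational homology cobordism if and only if $\Delta(r)\ne0$.
\end{lemm}

\begin{proof}
By \eqref{eq:hom}, the matrix $1-rB$ presents $H_1(M,\Sigma\times1;\Q)$. This pair has Euler characteristic $0$ and no homology in degrees $0$ and $3$. So it is rationally acyclic exactly when $\Delta(r)\neq0$. By Poincar\'e--Lefschetz duality, $(M,\Sigma\times0)$ is then rationally acyclic too.
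\end{proof}

We now eliminate the meridians by successive substitution, as in Milnor's treatment of link groups \cite{Mi}. Let $x_\nu$ be the logarithms of free generators of $\pi$. Then $\widehat{\Q\pi}$ is the ring of non-commutative power series in $x=(x_\nu)$. The elements $\alpha_1x_\nu$ and $\log\mu_i$ span $H_1(X;\Q)$, so they generate $\widehat{\Q\pi_X}$ topologically. For each $g\in\pi_X$, choose a non-commutative power series $P_g$ without constant term such that
\[
\log g=P_g(\alpha_1x,\log\mu_1,\dots,\log\mu_n).
\]
Consider the following equations for power series $y=(y_1,\dots,y_n)$ in $x$ without constant term:
\begin{equation}\label{eq:y}
y_i=t_i\,P_{\lambda_i}(x,y)\qquad(1\le i\le n).
\end{equation}

\begin{lemm}\label{lem:solve}
Over every commutative $\R$-algebra, \eqref{eq:y} has a unique solution, and the same holds modulo each $F^N$. Let $y(t)$ be the solution over $\R$. Its part of degree $d$ in $x$ is a polynomial of degree at most $2d-1$ in the entries of $G(t)$. For $d\geq1$ the same bound holds for
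\[
\psi(g):=\exp P_g(x,y(t)).
\]
\end{lemm}

\begin{proof}
By \eqref{eq:hom}, $P_{\lambda_i}=[L_i]+\sum_jb_{ij}y_j+Q_i(x,y)$, where $[L_i]$ is linear in $x$ and $Q_i$ has order at least $2$. So \eqref{eq:y} is equivalent to
\begin{equation}\label{eq:yG}
y_i=\sum_jG_{ij}(t)\big([L_j]+Q_j(x,y)\big).
\end{equation}
This determines the part of degree $d$ from the lower parts. By induction, a product of $l$ homogeneous parts of the $x_\nu$ and $y_j$, of total degree $d$, has degree at most $2d-l$ in $G$. In $Q_j$ we have $l\ge2$, which gives the bound for $y$. In $\exp P_g-1$ we have $l\ge1$, which gives the bound for $\psi(g)$.
\end{proof}

\begin{prop}\label{prop:fill}
If $\Delta(r)\ne0$, then $\Phi(M(L,r))(\gamma)=\psi(g_\gamma)|_{t=r}\,\gamma$ for every path $\gamma$ starting at $*$.
\end{prop}

\begin{proof}
Put $M=M(L,r)$, and let $\psi_M$ be the composite of $\widehat{\Q\pi_X}\to\widehat{\Q\pi_1(M)}$ with $\alpha_1^{-1}$. Then $\psi_M\alpha_1=\id$ and $\Phi(M)(\gamma)=\psi_M(g_\gamma)\gamma$. In $\widehat{\Q\pi_1(M)}$ we have $\log\mu_i=r_i\log\lambda_i$. So the elements $\psi_M(\log\mu_i)$ solve \eqref{eq:y} at $t=r$. By uniqueness they equal $y_i(r)$, and thus $\psi_M(g)=\psi(g)|_{t=r}$.
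\end{proof}

\section{Proof of the main result}

\subsection*{Arbitrary framed links}

The link between \S\ref{sec:skein} and \S\ref{sec:cob} is the following statement. It holds for every Laurent polynomial and needs no completion of the group ring.

\begin{prop}\label{prop:key}
For every $f\in\Q[z^{\pm1}]$ there is an algebra homomorphism $\psi_f:\Q\pi_X\to\Q\pi[[t]]$ such that $\psi_f\alpha_1=\id$ and $\psi_f(\mu_i)=\theta_i(\psi_f\lambda_i)$. It preserves the augmentation if $f'(1)=0$. With $\zeta=\zeta_{L,f}$, it satisfies
\begin{gather}
\exp\sigma(\zeta)(\gamma)=\psi_f(g_\gamma)\,\gamma\quad\text{for every path $\gamma$ starting at $*$},\label{eq:keyA}\\
\frac{e^{\ad\zeta}-1}{\ad\zeta}\Big(\frac{\partial\zeta}{\partial t_i}\Big)=\abs{f(\psi_f\lambda_i)}.\label{eq:keyB}
\end{gather}
\end{prop}

\begin{proof}
Let $\mathcal F$ be the quotient of $\Q\pi_X[[t]]$ by the $t$-adically closed two-sided ideal generated by the elements $\mu_i-\theta_i(\lambda_i)$. Modulo $t$, these relations kill the meridians, which turns $\pi_X$ into $\pi$. Hence $\alpha_1:\Q\pi[[t]]\to\mathcal F$ is surjective.

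Let $\gamma$ be a path from $*$ to $*'$. After sliding $*'$ along the boundary, we may assume $*'\ne*$. Attach a band at $*'$ and $*$ to obtain an oriented surface $\Sigma^+$, and let $\beta$ be its core, running from $*'$ to $*$. The group $\pi_1(\Sigma^+)$ is the free product of $\pi$ and the infinite cyclic group on $\gamma\beta$. So $a\mapsto\abs{a\gamma\beta}$ is an injection $\Q\pi\to\g(\Sigma^+)$. Define
\[
\Xi(g)=\br{\abs{g\,\alpha_1(\gamma\beta)}}\,Z^{-1}\in\A'(\Sigma^+)[h^{-1}][[t]]\qquad(g\in\pi_X).
\]
By Lemma \ref{lem:pass}, applied in $\Sigma^+$, the map $\Xi$ factors through $\mathcal F$. Moreover $\Xi(\alpha_1a)=\abs{a\gamma\beta}$. By Theorem \ref{thm:turaev}, it follows that $\alpha_1:\Q\pi[[t]]\to\mathcal F$ is injective. Its inverse defines $\psi_f$, and
\[
\Xi(g)=\abs{\psi_f(g)\gamma\beta}.
\]
If $f'(1)=0$, the augmentation descends to $\mathcal F$, so $\psi_f$ preserves it.

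The loop $g_\gamma\alpha_1(\gamma\beta)$ is homotopic to $\alpha_0(\gamma\beta)$. Since $Z=\exp(\zeta/h)$, we get
\[
\abs{\psi_f(g_\gamma)\gamma\beta}=Z\abs{\gamma\beta}Z^{-1}=e^{\ad\zeta}\abs{\gamma\beta}=\abs{\exp\sigma(\zeta)(\gamma)\,\beta}.
\]
The last equality holds because loops in $\Sigma$ do not meet $\beta$. This proves \eqref{eq:keyA}.

The map $g\mapsto\br{\abs g}Z^{-1}$ also factors through $\mathcal F$, so it equals $\abs{\psi_f(g)}$. The operator $h\,\partial/\partial t_i$ adds one copy of $f$ to the cable, and this copy can be pushed into $X$. Thus $h(\partial Z/\partial t_i)Z^{-1}=\abs{f(\psi_f\lambda_i)}$. The formula for the derivative of an exponential gives \eqref{eq:keyB}.
\end{proof}

\begin{prop}\label{prop:limit}
The limit $\zeta_L\in F^2\cg[[t]]$ exists. If $N\ge1$ and $f\equiv\Lambda\bmod(z-1)^{N+1}$, then $\zeta_{L,f}\equiv\zeta_L\bmod F^{N+1}$. Furthermore,
\begin{equation}\label{eq:limit}
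\Phi_L(t)(\gamma)=\psi(g_\gamma)\gamma,\qquad
\frac{e^{\ad\zeta_L}-1}{\ad\zeta_L}\Big(\frac{\partial\zeta_L}{\partial t_i}\Big)=\abs{\Lambda(\psi\lambda_i)}.
\end{equation}
\end{prop}

\begin{proof}
For such $f$ we have $f'(1)=0$, so $\psi_f$ extends to $\widehat{\Q\pi_X}\to\widehat{\Q\pi}[[t]]$. Since $zf'\equiv\log z\bmod(z-1)^N$, the elements $\psi_f(\log\mu_i)$ solve \eqref{eq:y} modulo $F^N$. By Lemma \ref{lem:solve}, $\psi_f(g)\equiv\psi(g)\bmod F^N$ for all $g$.

As $\Lambda$ vanishes to order two at $1$, the right side of \eqref{eq:keyB} lies in $F^2$ and is congruent to $\abs{\Lambda(\psi\lambda_i)}$ modulo $F^{N+1}$. Equation \eqref{eq:keyB} expresses the coefficients of $\zeta_{L,f}$ recursively as Lie polynomials in the coefficients of its right side. Now $F^2$ is a Lie algebra and $F^{N+1}$ is an ideal in it. So $\zeta_{L,f}$ lies in $F^2$ and is independent of $f$ modulo $F^{N+1}$. Letting $N\to\infty$ in \eqref{eq:keyA} and \eqref{eq:keyB} gives \eqref{eq:limit}.
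\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:tree}]
The base point $*$ was arbitrary. Theorem \ref{thm:main}(1) follows from \eqref{eq:limit} and Lemma \ref{lem:solve}. Part (2) follows from \eqref{eq:limit}, Lemma \ref{lem:det} and Proposition \ref{prop:fill}.

By Lemma \ref{lem:prim}, the coefficient of $\prod_i t_i^{k_i}/k_i!$ in $\zeta_{L,f}$ is $h^{1-\sum k_i}\pr(D^k_f)$. By Proposition \ref{prop:tree} this is $E(D^k_f)$. Theorem \ref{thm:tree} now follows from Proposition \ref{prop:limit}.
\end{proof}

\begin{rem}
The evaluation in Theorem \ref{thm:main} is a finite computation. Both $\Delta$ and the entries of $\Delta G$ have degree at most $1$ in each $t_i$. Hence $\Delta^{2N-1}\Phi_L(t)(\gamma)$ is, modulo $F^{N+1}$, a polynomial of degree at most $2N-1$ in each $t_i$. Only the cables with all $k_i\le2N-1$ are needed to find it.

For example, let $L$ be the core $c$ of an annulus, with framing $b$. Then \eqref{eq:y} gives $\log\psi(\lambda)=(1-bt)^{-1}\log c$, and \eqref{eq:limit} gives
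\[
\zeta_L(t)=\frac{t}{1-bt}\,\abs{\Lambda(c)}.
\]
For $b=2$ and $r=1$, the coefficient is the divergent series $1+2+4+\cdots$, summed to $-1$. Indeed this surgery produces $\tau_c^{-1}$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By \eqref{eq:hom}, \eqref{eq:yG} and \eqref{eq:limit},
\begin{equation}\label{eq:linear}
\Phi_L(t)(\gamma)\gamma^{-1}\equiv1+\sum_{i,j}(L_i\cdot\gamma)\,G_{ij}(t)\,[L_j]\mod F^2.
\end{equation}
Let $\phi(t)$ be the induced action on $H$. Then $\phi-1$ factors through $\R^n$, and it has the same non-zero eigenvalues as $-GJ$, with multiplicities. On $F^d/F^{d+1}\cong H^{\otimes d}$ the map $\Phi_L$ acts by $\phi^{\otimes d}$. So $\Phi_L$ is unipotent modulo every $F^N$ if and only if $GJ$ is nilpotent. The same holds after restricting to a line $t=sr$.

(1) Suppose $J=0$. Then $\sigma(\zeta_L)=\log\Phi_L$ is a finite sum modulo each $F^N$, so it is rational and nilpotent there. By Lemma \ref{lem:inv}, $\zeta_L$ is rational. We may therefore put $t=r$ in $\Phi_L=\exp\sigma(\zeta_L)$ and apply Theorem \ref{thm:main}.

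Suppose $J_{ij}\ne0$. Since $G=t+tBt+\cdots$, the coefficient of $t_it_j$ in $\tr(\phi-1)=-\tr(GJ)$ is $-J_{ij}^2$. So this trace is a non-zero rational function, and $\phi(r)$ is not unipotent where it does not vanish.

(2) We use the identity
\begin{equation}\label{eq:pencil}
\Delta(sr)\det\big(1-u\,G(sr)J\big)=\det(1-srB-us\,rJ).
\end{equation}
By \eqref{eq:J}, condition \eqref{eq:nil} says that the right side is identically $1$. If so, $\Delta(sr)=1$, the matrix $G(sr)$ is polynomial in $s$, and $G(sr)J$ is nilpotent. The argument of (1) shows that $\zeta_L(sr)$ is polynomial in $s$ modulo each $F^N$. This is the asserted convergence, and we may put $s=1$.

Conversely, suppose that $\sum\zeta_k$ converges and that the $[L_i]$ are independent. On the finite-dimensional spaces $\Q\pi_1(\Sigma,*_1,*_2)/F^2$, the map $\Phi_L(sr)$ is then the exponential of a polynomial matrix vanishing at $s=0$. It is both entire and rational, hence polynomial. Paths span $H_1(\Sigma,\partial\Sigma;\Q)$, which is dual to $H$. So \eqref{eq:linear} shows that $G(sr)$ is polynomial. Then so is $(1-srB)^{-1}=1+G(sr)B$, which forces $\Delta(sr)=1$.

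Each eigenvalue $\chi(s)$ of $\sigma(\zeta_L(sr))$ on $H$ is an algebraic function, and so is $e^\chi$. On a compact Riemann surface carrying both, $d\chi=d(e^\chi)/e^\chi$ has at most simple poles. Therefore $\chi$ has no poles and is constant, with value $\chi(0)=0$. Thus $\phi(sr)$ is unipotent, $G(sr)J$ is nilpotent, and \eqref{eq:pencil} gives \eqref{eq:nil}.

For a homology cylinder, $\sigma$ sends both our exponent and $\widetilde\zeta(M)$ to $\log\Phi(M)$. They agree by Lemma \ref{lem:inv}.
\end{proof}

\begin{rem}\label{rem:boundary}
A boundary link in the sense of \cite{Ts} bounds a surface whose components have one or two boundary circles, and it is framed by this surface. Two circles on the same component have opposite parameters $r_i=\pm1$. Orient them so that they are homologous on it. By \eqref{eq:hom} and \eqref{eq:J}, they have equal rows and equal columns in $B$, while an unpaired circle has zero row and column. Hence $B'rB''=0$ for $B',B''\in\{B,B^{\mathsf T}\}$, and \eqref{eq:nil} holds. This recovers \cite[Theorem 5.5]{Ts}.

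No weaker condition on $(B,r)$ guarantees convergence. Indeed, every integer matrix $B$ belongs to a link with independent classes. To see this, plumb $n$ annuli so that their cores have the prescribed crossings, connect the pieces by bands, and adjust the framings.
\end{rem}

\subsection*{Arbitrary gluing maps}

\begin{proof}[Proof of Theorem \ref{thm:heeg}]
Push $c_1,\dots,c_n$ to increasing depths in a collar of $\widetilde\Sigma$ in $\Sigma_{\rm st}\times I$, and frame them by the level surfaces. This gives a link $L\subset\Sigma\times I$ with $M(L,r)=M_\xi$, by Lickorish's trick \cite{Li}. By Theorem \ref{thm:main}, it suffices to prove that $\zeta_L=e'_*v(x(t))$. We follow the argument of \cite[Proposition 5.3]{Ts}.

The collar makes $\A'(\Sigma_{\rm st})$ a left $\A'(\widetilde\Sigma)$-module. An element $\iota_{1*}y$ acts as left multiplication by $y$. An element $w\in\g(\widetilde\Sigma)$ sends the empty link $\varnothing$ to $\kappa_*w$. Let $x_f$ be $x(t)$ with $f$ in place of $\Lambda$, and put $v=v(x_f)$ and $w=\bch(-\iota_{1*}v,x_f)$. Since $\kappa_*w=0$,
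\[
Z_{L,f}=e'_*\big(e^{x_f/h}\cdot\varnothing\big)=e'_*\big(e^{\iota_{1*}v/h}e^{w/h}\cdot\varnothing\big)=\exp(e'_*v/h).
\]
So $\zeta_{L,f}=e'_*v(x_f)$. Each coefficient of $v(x_f)$ is built from the $\abs{f(c_i)}$ by finitely many brackets and applications of $\kappa_*$ and $\iota_{1*}$. These operations are continuous, so we may let $f\to\Lambda$.
\end{proof}

If $\xi$ is written as a product of separating twists and bounding pair maps, then $x(sr)$ is a $\bch$ product of terms in $sF^3\cg(\widetilde\Sigma)$. In that case $v(x(sr))$ converges at $s=1$, and we recover \cite[Theorem 1.4]{Ts}.

\section{The full HOMFLY-PT skein algebra}

Put $\Bbbk=\Q[\rho][[\hbar]]$ and $q=e^{\hbar/2}$. The module $\A(Y)$ is spanned over $\Bbbk$ by the oriented framed links in $Y$, with the following relations:
\begin{itemize}
\item $K_+-K_-=(q-q^{-1})K_0$ at every crossing;
\item a positive kink is a factor $q^\rho$;
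\item a trivial component is a factor $(q^\rho-q^{-\rho})/(q-q^{-1})$.
\end{itemize}
Up to a change of variables, this is the module of \cite{Ts2}. Modulo $\hbar$ it is the symmetric algebra on the free loops of $Y$, the trivial loop being $\rho$.

We filter it using the modifications introduced by Goussarov \cite{Gou}; compare the filtrations in \cite{Ts2,KT}. A \emph{detour} of a link $K$ is a framed arc which can replace a subarc of $K$ with the same ends. Take $d$ detours for disjoint subarcs, disjoint from each other and meeting $K$ only at their ends. For $S\subset\{1,\dots,d\}$, let $K_S$ follow the detours in $S$. Then $F^N\A(Y)$ is spanned by the elements
\begin{equation}\label{eq:detour}
\hbar^j\sum_S(-1)^{\#S}K_S,\qquad 2j+d\ge N.
\end{equation}
The same definition applies to tangles. Embeddings preserve the filtration, and $F^N\A(\Sigma)$ is an ideal of $\A(\Sigma)=\A(\Sigma\times I)$.

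The next lemma, proved by a standard quantum group argument, allows us to divide by $\hbar$.

\begin{lemm}\label{lem:tors}
An element $w\in\A(\Sigma)$ killed by a power of $\hbar$ lies in $\bigcap_k\hbar^k\A(\Sigma)$.
\end{lemm}

\begin{proof}
The manifold $\Sigma\times I$ is a handlebody. So we may assume that $\Sigma$ is a disk with $g$ holes, joined to the outer boundary by disjoint horizontal cuts. Evaluate a diagram by the Reshetikhin--Turaev functor \cite{RT} for the vector representation of $U_\hbar(\mathfrak{gl}_m)$. In doing so, let a chosen element $u_j\in U_\hbar(\mathfrak{gl}_m)$ act on the tensor product of the strands crossing the $j$-th cut. Since $u_j$ commutes with intertwiners, the result is an isotopy invariant. We obtain $\Q[[\hbar]]$-linear maps $\A(\Sigma)\to\C[[\hbar]]$, with $\rho$ acting as $m$. They all kill $w$.

Modulo $\hbar$, these maps give all derivatives at the identity of the product of the traces of the components, regarded as a function on $\mathrm{Hom}(\pi,GL_m(\C))$. Hence the class of $w$ modulo $\hbar$, which is a polynomial in distinct free loops $c_1,\dots,c_k$, vanishes at $(\tr_Wc_1,\dots,\tr_Wc_k)$ for every finite-dimensional complex representation $W$ of $\pi$. Distinct conjugacy classes of a free group stay distinct in some finite quotient, so these vectors span $\C^k$. They are closed under addition, hence Zariski dense. Thus $w=\hbar w'$. The element $w'$ is again killed by a power of $\hbar$, and we repeat the argument.
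\end{proof}

We may therefore replace $\A(\Sigma)$ by its image in $\A(\Sigma)[\hbar^{-1}]$ without changing any quotient $\A(\Sigma)/F^N$. We do so from now on.

Morton \cite{Mo1} constructed elements $P_k$ $(k\ge1)$ in the skein of the annulus such that, after inverting $\hbar$,
\[
P_k\cdot\eta-\eta\cdot P_k=(q^k-q^{-k})\,z^k\eta
\]
in the skein of the annulus with two boundary points; see also \cite{Mo2}. The arcs carry the blackboard framing. For a polynomial $f=\sum_{k\geq 0} c_kz^k$, put
\[
\widehat f=\sum_{k\ge1}c_k\frac{k\hbar}{q^k-q^{-k}}P_k,\qquad
\mathcal Z=e_{L*}\Big(\bigotimes_{i=1}^n\exp\frac{t_i\widehat f}{\hbar}\Big)\in\A(\Sigma)[\hbar^{-1}][[t]].
\]

\begin{thm}\label{thm:quantum}
Let $L$ be any oriented framed link. Let $N\ge1$, let $f$ be a polynomial with $f\equiv\Lambda\bmod(z-1)^{N+1}$, and put $V=\A(\Sigma)/F^N$.
\begin{enumerate}
\item The map $y\mapsto\mathcal Zy\mathcal Z^{-1}$ sends $F^d\A(\Sigma)$ into $(F^d\A(\Sigma))[[t]]$ for all $d\ge0$. The induced map on $V$ takes values in $V\otimes\R$.
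\item Let $r\in\Z^n$ with $\Delta(r)\ne0$. Then $\alpha_0,\alpha_1:V\to\A(M(L,r))/F^N$ are bijective, and
\[
\alpha_1^{-1}\alpha_0(y)=(\mathcal Zy\mathcal Z^{-1})|_{t=r}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation $T^\pm[u]$ of \S\ref{sec:skein}, and define $\br w$ with the new cable. Put $\Theta(w)=\br w\mathcal Z^{-1}$ for $w\in\A(X)$. Then $\Theta\alpha_1=\id$ and $\Theta\alpha_0(y)=\mathcal Zy\mathcal Z^{-1}$. Morton's identity, with a spiral added in a concentric annulus, gives \eqref{eq:comm} with $\widehat f$ on the left and $\hbar$ in place of $h$. As in Lemma \ref{lem:pass},
\begin{equation}\label{eq:qpass}
\Theta(T^-[1])=\Theta(T^+[\theta_i]).
\end{equation}
The arc $(z-1)^p\eta$ is, up to sign, an alternating sum over $p$ spiral detours in concentric annuli. Hence
\begin{equation}\label{eq:spiral}
T\in F^d,\quad u\in(z-1)^p\Q[z^{\pm1}]\quad\Longrightarrow\quad T^+[u]\in F^{d+p}\A(X).
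\end{equation}
We proceed in three steps.

(Step 1) We show that $\Theta(F^d\A(X))\subset(F^d\A(\Sigma))[[t]]$. Take a generator $w\in F^d\A(X)$ of the form \eqref{eq:detour}. Move the link with its detours to the top of $\Sigma\times I$ by a generic isotopy. Finitely often, a single strand passes through some $L_i$. By an isotopy preserving $L$, we can make this strand the framed arc $\eta$ and keep everything else outside $C_i\times I$.

The passage affects only the terms which contain the strand, and this condition fixes the choice at no more than one detour. So it changes $w$ by $\pm(T^-[1]-T^+[1])$ with $T\in F^{d-1}$, where $F^{-1}=F^0$. By \eqref{eq:qpass}, $\Theta$ has the same value on this difference as on $\pm T^+[\theta_i-1]$. Now $\theta_i-1$ is divisible by $t_i(z-1)$. By \eqref{eq:spiral},
\[
\Theta(F^d\A(X))\subset F^d\A(\Sigma)+\sum_it_i\,\Theta\big((F^d\A(X))[[t]]\big).
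\]
Induction on the degree in $t$ proves the claim. This includes the first assertion of (1).

(Step 2) Put $z^{t_i}=\sum_p\binom{t_i}p(z-1)^p$. Let $\mathcal Q$ be the quotient of $(\A(X)/F^N)\otimes\R$ by all relations
\begin{equation}\label{eq:qrel}
T^-[1]=T^+[z^{t_i}],
\end{equation}
which are finite sums by \eqref{eq:spiral}. We show that $\alpha_1:V\otimes\R\to\mathcal Q$ is bijective.

We have $\theta_i\equiv z^{t_i}\bmod(z-1)^N$. By Step 1 and \eqref{eq:qpass}, $\Theta$ induces a map $\mathcal Q\to V[[t]]$. Its composite with $\alpha_1$ is the inclusion $V\otimes\R\subset V[[t]]$. So $\alpha_1$ is injective.

Since $\hbar$ is nilpotent on $\mathcal Q$, it suffices to prove surjectivity modulo $\hbar$. The module $\mathcal Q/\hbar\mathcal Q$ is a commutative algebra under disjoint union, generated over $\R$ by the free loops of $X$. The map $g\mapsto\abs g$ from $\R\pi_X$ to it factors through
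\[
\R\pi_X/(F^N,\ \mu_i-\lambda_i^{t_i}).
\]
The augmentation ideal of this ring is nilpotent. Modulo its square, it is a quotient of $H_1(X;\R)/(\mu_i-t_i\lambda_i)$. The latter is spanned by $\alpha_1H$, by \eqref{eq:hom} and the invertibility of $1-tB$. So $\R\pi$ maps onto this ring, and $\alpha_1$ is surjective.

For $y\in V$, we can now write $\alpha_0y=\alpha_1y'$ in $\mathcal Q$ with $y'\in V\otimes\R$. Applying $\Theta$ gives $y'=\mathcal Zy\mathcal Z^{-1}$. This completes (1).

(Step 3) Put $M=M(L,r)$. By general position, $\A(X)\to\A(M)$ maps each $F^d$ onto $F^d$. Its kernel is spanned by the changes caused by passing one strand through the core of a filling torus.

Since $r_i$ is an integer, Lickorish's trick identifies the surgered $C_i\times I$ with $C_i\times I$. The identification is $\tau_{L_i}^{-r_i}$ above the core and the identity below it and on the sides. It carries the lower arc $\eta$ and the upper arc $z^{r_i}\eta$, with their framings, to the two radial arcs on either side of the core. As in Step 1, every passage can be put in this position. So the kernel is spanned by the elements $T^-[1]-T^+[z^{r_i}]$.

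Comparing with \eqref{eq:qrel}, we see that $\A(M)/F^N$ is the specialization of $\mathcal Q$ at $t=r$. Specializing Step 2 gives the bijectivity of $\alpha_1$ and the formula. For $\alpha_0$, exchange top and bottom and reverse the orientation of $\Sigma$.
\end{proof}

\section{An application}\label{sec:app}

Let $m\ge2$. Suppose that each $L_i$ is represented by an element of the $m$-th term of the lower central series of $\pi$, and let $\ell_i\in F^m\widehat{\Q\pi}$ be its logarithm. Then $B$ is the usual symmetric linking matrix. By Theorem \ref{thm:log}(1), $\zeta_L(r)$ is the logarithm of the action of $M(L,r)$.

\begin{thm}
For every $r\in\Q^n$ with $\Delta(r)\ne0$,
\[
\zeta_L(r)\equiv\frac12\sum_{i,j}G_{ij}(r)\,\abs{\ell_i\ell_j}\mod F^{2m+1}\cg .
\]
\end{thm}

If all $r_i\neq0$, then $-G(r)$ is the inverse of the surgery matrix $B-r^{-1}$. For $n=1$, $B=0$ and $r=\pm1$, this is the surgery formula of \cite[Theorem B]{KM}.

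\begin{proof}
Conjugation does not change $\ell_i$ modulo $F^{m+1}$, so we may assume $P_{\lambda_i}(x,0)=\ell_i$. By \eqref{eq:yG} and induction on the degree, $y(t)\in F^m$ and $y(t)\equiv G\ell\bmod F^{m+1}$. Put $w=(1+BG)\ell=(1-Bt)^{-1}\ell$. Then
\[
\log\psi(\lambda_i)\equiv w_i\mod F^{m+1}.
\]
By \eqref{eq:limit}, $\zeta_L$ lies in $F^{2m}$. Its brackets lie in $F^{4m-2}\subset F^{2m+1}$, so
\[
\partial\zeta_L/\partial t_i\equiv\tfrac12\abs{w_i^2}\mod F^{2m+1}.
\]
On the other hand, $\partial G/\partial t_i=(1-tB)^{-1}e_{ii}(1-Bt)^{-1}$, where $e_{ii}$ is the matrix unit. Since $B$ is symmetric, $\frac12\sum_{j,k}G_{jk}\abs{\ell_j\ell_k}$ also has derivatives $\frac12\abs{w_i^2}$. Both series vanish at $t=0$, so they agree modulo $F^{2m+1}$. Both are rational, and we put $t=r$.
\end{proof}

\begin{rem}
For a null-homologous $0$-framed knot, $B=0$. By Theorems \ref{thm:log} and \ref{thm:tree}, the logarithm of the action of $(-1/r)$-surgery is the convergent series
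\[
\sum_{k\geq1}\frac{r^k}{k!}\lim_{f\to\Lambda}E(D^k_f)
\]
for every $r\in\Q$. The coefficients of $r$, $r^2$ and $r^3$ are the three terms in Tsuji's refinement \cite[Theorem 8.5]{Ts} of the Kuno--Massuyeau formula.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BL} D. Bar-Natan and R. Lawrence, \textit{A rational surgery formula for the LMO invariant}, Israel J. Math. 140 (2004), 29--60.

\bibitem{CHM} D. Cheptea, K. Habiro and G. Massuyeau, \textit{A functorial LMO invariant for Lagrangian cobordisms}, Geom. Topol. 12 (2008), 1091--1170.

\bibitem{GL} S. Garoufalidis and J. Levine, \textit{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. 73 (2005), 173--203.

\bibitem{Geo} \textit{Geometry of classical Magnus amplitudes}, preprint, arXiv:2612.17555.

\bibitem{Go} W. M. Goldman, \textit{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986), 263--302.

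\bibitem{Gou} M. Goussarov, \textit{Interdependent modifications of links and invariants of finite degree}, Topology 37 (1998), 595--602.

\bibitem{HP} J. Hoste and J. H. Przytycki, \textit{Homotopy skein modules of orientable $3$-manifolds}, Math. Proc. Cambridge Philos. Soc. 108 (1990), 475--488.

\bibitem{KT} H. Karuo and S. Tsuji, \textit{Quantized necklace Lie algebras, graded quotients of HOMFLYPT skein algebras, and formality for genus $0$ surfaces}, preprint, arXiv:2611.38603.

\bibitem{KK1} N. Kawazumi and Y. Kuno, \textit{The logarithms of Dehn twists}, Quantum Topol. 5 (2014), 347--423.

\bibitem{KK2} N. Kawazumi and Y. Kuno, \textit{Groupoid-theoretical methods in the mapping class groups of surfaces}, preprint, arXiv:1109.6479.

\bibitem{KKKL} J.-H. Kim, J.-W. Kim, S. Kim and S. Lee, \textit{Classical eikonal from Magnus expansion}, arXiv:2410.22988.

\bibitem{KM} Y. Kuno and G. Massuyeau, \textit{Generalized Dehn twists on surfaces and homology cylinders}, Algebr. Geom. Topol. 21 (2021), 697--754.

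\bibitem{Li} W. B. R. Lickorish, \textit{A representation of orientable combinatorial $3$-manifolds}, Ann. of Math. 76 (1962), 531--540.

\bibitem{Ma} G. Massuyeau, \textit{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France 140 (2012), 101--161.

\bibitem{MT} G. Massuyeau and V. Turaev, \textit{Fox pairings and generalized Dehn twists}, Ann. Inst. Fourier 63 (2013), 2403--2456.

\bibitem{Mi} J. Milnor, \textit{Isotopy of links}, in: Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{Mo1} H. R. Morton, \textit{Skein theory and the Murphy operators}, J. Knot Theory Ramifications 11 (2002), 475--492.

\bibitem{Mo2} H. R. Morton, \textit{Power sums and Homfly skein theory}, Geom. Topol. Monogr. 4 (2002), 235--244.

\bibitem{Mu} A. Murua, \textit{The Hopf algebra of rooted trees, free Lie algebras, and Lie series}, Found. Comput. Math. 6 (2006), 387--426.

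\bibitem{RT} N. Reshetikhin and V. Turaev, \textit{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990), 1--26.

\bibitem{St} J. Stallings, \textit{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\bibitem{Ts2} S. Tsuji, \textit{A formula for the action of Dehn twists on HOMFLY-PT skein modules and its applications}, preprint, arXiv:1801.00580.

\bibitem{Ts} S. Tsuji, \textit{The total Johnson homomorphism on the homology cylinder and the bracket-quantization HOMFLY-PT skein algebra}, preprint, arXiv:2010.03764.

\bibitem{Tu} V. G. Turaev, \textit{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991), 635--704.

\end{thebibliography}

\end{document}
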